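\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}^1}

\title{A short proof of the $L^p$ bounds for operators along flat curves\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L.~Zhang's theorem on Hilbert transforms and maximal functions along flat curves in the Heisenberg group. The proof needs fewer hypotheses: the conditions of Carbery, Vance, Wainger, and Watson for a curve in $\R^3$ suffice, unchanged, in the Heisenberg group. A random walk with steps on the curve replaces the Calder\'on-Zygmund theory, and two applications of Plancherel's theorem on the line replace the analysis of Jacobians.
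\end{abstract}

\section{Introduction}
A singular Radon transform integrates a function against a singular kernel along a family of curves:
$$
Rf(x)=\mathrm{p.v.}\int f(\gamma_t(x))\,K(t)\,dt,\qquad \gamma_0(x)=x.
$$
For smooth families of finite type, the local $L^p$ theory is due to Christ, Nagel, Stein, and Wainger \cite{CNSW}. For flat curves, convexity and growth conditions have to take the place of finite type.

Let $\Gamma(t)=(t,\alpha(t),\beta(t))$ be a continuous odd curve which, for $t>0$, is $C^3$ and has $\alpha''(t)>0$. The relevant conditions involve the functions
\begin{equation}\label{h}
h_1=t,\qquad h_2=t\alpha'-\alpha,\qquad
h_3=\frac{\det(\Gamma,\Gamma',\Gamma'')}{\alpha''}=h_2\frac{\beta''}{\alpha''}-(t\beta'-\beta).
\end{equation}
Strict convexity and $\alpha(0)=0$ give $h_2(t)>0$ for $t>0$. After the work of Carbery, Christ, Vance, Wainger, and Watson \cite{CCVWW} on plane curves, the following theorem was proved in every dimension. We state it in $\R^3$.

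\begin{theorem}[Carbery, Vance, Wainger, and Watson \cite{CVWW}]\label{euclidean}
Assume that $\Gamma'(0)=(1,0,0)$, and that $\alpha''\beta'''-\alpha'''\beta''>0$, $th_2'\gtrsim h_2$, and $th_3'\gtrsim h_3$ for $t>0$. Then the Euclidean Hilbert transform and maximal function along $\Gamma$ are bounded on $L^p(\R^3)$, $1<p<\infty$.
\end{theorem}

These hypotheses force $h_3>0$, by Nagel, Vance, Wainger, and Weinberg \cite{NVWW}.

The Heisenberg group $\Hb$ is $\R^3$ with Lebesgue measure and the product
$$
x\cdot y=\big(x_1+y_1,\ x_2+y_2,\ x_3+y_3+\tfrac12(x_1y_2-x_2y_1)\big).
$$
Here $x^{-1}=-x$, so $\Gamma(t)^{-1}=\Gamma(-t)$. The operators to be studied are
$$
\mathcal{H}_\Gamma f(x)=\mathrm{p.v.}\int_{-1}^1 f\big(x\cdot\Gamma(t)^{-1}\big)\,\frac{dt}{t},\qquad
\mathcal{M}_\Gamma f(x)=\sup_{0<\sigma\le1}\frac1\sigma\int_0^\sigma\big|f\big(x\cdot\Gamma(t)^{-1}\big)\big|\,dt.
$$
Carbery, Wainger, and Wright \cite{CWW} and Kim \cite{Kim02} treated $\beta=|t|\alpha$ under two different conditions on $\alpha$. Kim \cite{Kim05} treated $\beta=0$ by means of the group Fourier transform. Zhang allowed $\beta$ to vary independently of $\alpha$:

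\begin{theorem}[Zhang \cite{Zhang}]\label{zhang}
Let $\bar\beta=\beta-\frac12\int_0^th_2$, and define $\bar h_3$ by (\ref{h}) with $\bar\beta$ in place of $\beta$. Assume that $\alpha'(0)=0$, and that for $t>0$,
\begin{equation}\label{zhanggrowth}
th_2'\gtrsim h_2,\qquad t\bar h_3'\gtrsim\bar h_3,\qquad \bar h_3\gtrsim\int_0^th_2,
\end{equation}
and
\begin{equation}\label{zhangdet}
\alpha''(\bar\beta'''+a\alpha'')-\alpha'''(\bar\beta''+b)>0\quad\text{for }(a,b)=(0,0),\ (2,\alpha'),\ (-1,-\alpha'),\ \big(-1,\tfrac{\alpha}{t}-\alpha'\big).
\end{equation}
Then $\mathcal{H}_\Gamma$ $(1<p<\infty)$ and $\mathcal{M}_\Gamma$ $(1<p\le\infty)$ are bounded on $L^p(\Hb)$.
\end{theorem}

Our purpose is to give a short proof of Theorem \ref{zhang}. We prove the following stronger statement, which covers every curve in Theorem \ref{euclidean}.

\begin{theorem}\label{main}
Let $\Gamma=(t,\alpha,\beta)$ be continuous and odd on $[-1,1]$, and $C^3$ with $\alpha''>0$ on $(0,1]$. Assume that for some $0<\epsilon\le\frac12$,
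\begin{equation}\label{growth}
th_k'(t)\ge2\epsilon\,h_k(t)>0,\qquad k=2,3,\quad 0<t\le1.
\end{equation}
Then $\mathcal{H}_\Gamma$ $(1<p<\infty)$ and $\mathcal{M}_\Gamma$ $(1<p\le\infty)$ are bounded on $L^p(\Hb)$, with bounds depending only on $p$ and $\epsilon$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{zhang} from Theorem \ref{main}]
The expression for $h_3$ in (\ref{h}) is linear in $\beta$. Since $h_2'=t\alpha''$, it sends $\int_0^th_2$ to itself. Thus $h_3=\bar h_3+\frac12\int_0^th_2$, which is positive by (\ref{zhanggrowth}). As $h_2$ is increasing,
$$
th_3'=t\bar h_3'+\tfrac12th_2\gtrsim\bar h_3+\tfrac12\int_0^th_2=h_3.
$$
Hence (\ref{growth}) holds.
\end{proof}

\begin{remark}
The conditions (\ref{zhangdet}) were not used. Theorem \ref{main} is strictly more general than Theorem \ref{zhang}. For example, if $th_2'\gtrsim h_2$, it applies to the horizontal lift of $(t,\alpha(t))$, given by $\beta=\frac12\int_0^th_2$ for $t>0$. For this curve $\bar h_3\equiv0$. As in \cite{Zhang}, other Calder\'on-Zygmund kernels can be used in place of $1/t$; see Remark \ref{kernels}.
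\end{remark}

The proof in \cite{Zhang} has two long parts. The first constructs a sequence of metrics adapted to $\Gamma$, with their Calder\'on-Zygmund and Littlewood-Paley theories. We use instead the martingale of a random walk whose $j$th step lies on the $j$th dyadic piece of $\Gamma$. This is Rota's construction \cite{Rota}, which Stein \cite{Stein} applied to the Littlewood-Paley theory of semigroups. It needs no geometry.

The second part, in the line of \cite{CWW}, proves the regularity of a fourfold convolution by a case analysis of Jacobians. We work instead in the Schr\"odinger representation with parameter $\lambda$, and cut the curve where $|\lambda|h_2(t)$ crosses a threshold $N$. Above the threshold, the curvature of $\alpha$ gains a power of $N$, whatever $\beta$ is. Below it, the operator is controlled by the Euclidean multiplier at the cost of a power of $N$. For analytic submanifolds, it was already known that curvature of the horizontal projection is enough for smoothing; see Ricci and Stein \cite{RS} and Govindan Sheri, Hickman, and Wright \cite{GHW}.

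No result on flat curves is assumed. Apart from Plancherel's theorem and interpolation, we quote only the classical inequalities of Doob, Burkholder, Khintchine, Bernstein, and van der Corput.

Section \ref{sec:LP} sets up the martingale. Section \ref{sec:key} proves an almost orthogonality estimate (Theorem \ref{orthogonality}) by reducing it to the regularity of a single average (Proposition \ref{regularity}). In Subsection \ref{sec:reg} we derive this regularity from a Euclidean estimate (Proposition \ref{multiplier}), which is proved in Subsection \ref{sec:euc}. Section \ref{sec:final} completes the proof of Theorem \ref{main}. From now on $\Gamma$ is as in that theorem, implicit constants depend only on $\epsilon$ and $p$, and $\|\cdot\|$ is the operator norm between $L^2$ spaces.

\section{Littlewood-Paley theory}\label{sec:LP}
This section builds a Littlewood-Paley decomposition out of the averages along $\Gamma$. Write $\pi(g)f(x)=f(x\cdot g)$. Each $\pi(g)$ is an isometry of every $L^p(\Hb)$, and $\pi(g)\pi(g')=\pi(g\cdot g')$.

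\begin{definition}
For $j\ge1$, let $\mu_j$ be the probability measure $dt/(|t|\log4)$ on $I_j=\{2^{-j}\le|t|\le2^{1-j}\}$, and let
$$
P_j=\int\pi(\Gamma(t))\,d\mu_j(t).
$$
\end{definition}

Since $\Gamma$ is odd, $P_j$ is self-adjoint. Fix $n\ge1$. No implicit constant will depend on $n$.

\begin{definition}
Give $X=\Hb\times I_1\times\dots\times I_n$ the measure $dx\,d\mu_1\cdots d\mu_n$, and set
$$
Jf(x,t_1,\dots,t_n)=f\big(x\cdot\Gamma(t_1)\cdots\Gamma(t_n)\big).
$$
For $1\le k\le n$, let $E_k$ be the operator on functions on $X$ which integrates out $t_k,\dots,t_n$. Let $E_k=0$ for $k\le0$ and $E_k=\Id$ for $k>n$. Put
$$
\Delta_k=E_{k+1}-E_k,\qquad S_k=J^*E_kJ.
$$
\end{definition}

For $1\le p\le\infty$, the map $J:L^p(\Hb)\to L^p(X)$ is an isometry, and $J^*$ and $S_k$ are contractions. All three preserve positivity, and $J^*J=\Id$. The $\Delta_k$ are mutually orthogonal projections on $L^2(X)$ with sum $\Id$. For $1\le k\le n$ we have
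$$
E_kJf=\pi\big(\Gamma(t_1)\cdots\Gamma(t_{k-1})\big)P_k\cdots P_nf.
$$
So $\langle S_kf,g\rangle=\langle E_kJf,E_kJg\rangle=\langle P_k\cdots P_nf,P_k\cdots P_ng\rangle$, that is,
\begin{equation}\label{rota}
S_k=P_n\cdots P_{k+1}P_k\,P_kP_{k+1}\cdots P_n.
\end{equation}

\begin{proposition}\label{LP}
For $1<p<\infty$,
$$
\Big\|\Big(\sum_k|\Delta_kF|^2\Big)^{1/2}\Big\|_{L^p(X)}\approx\|F\|_{L^p(X)},\qquad
\big\|\max_kS_k|f|\big\|_{L^p(\Hb)}\lesssim\|f\|_{L^p(\Hb)}.
$$
\end{proposition}

\begin{proof}
For fixed $x$, the functions $E_1F,\dots,E_{n+1}F=F$ form a martingale on the probability space $I_1\times\dots\times I_n$. By the inequalities of Burkholder and Doob, its square function and its maximal function have $L^p$ norms comparable to that of its last term, with constants depending only on $p$ (see \cite{Burkholder} and \cite[Chapter IV]{Stein}). Integrate the $p$th powers in $x$. For the second claim, use $\max_kS_k|f|\le J^*\max_kE_kJ|f|$.
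\end{proof}

\section{Key estimates: the Schr\"odinger representation}\label{sec:key}
We now show that the $\Delta_k$ separate the dyadic pieces of the curve. Weights let us treat $\mathcal{H}_\Gamma$ and $\mathcal{M}_\Gamma$ together.

\begin{definition}\label{weights}
For $1\le j\le n$, let $w_j$ be a real $C^1$ function on $I_j$ with $|w_j|+|tw_j'|\le1$. Put
$$
A_j=\int\pi(\Gamma(t))\,w_j(t)\,d\mu_j(t),\qquad c_j=\int w_j\,d\mu_j,\qquad T_j=A_j-c_jS_j.
$$
\end{definition}

The adjoint $T_j^*$ has the same form, with weight $w_j(-t)$. All estimates below are uniform in the weights. Set $\delta=\epsilon/39$.

\begin{theorem}\label{orthogonality}
For $1\le j\le n$ and $k\in\mathbb{Z}$, we have $\|T_jJ^*\Delta_k\|\lesssim2^{-\delta|j-k|/2}$.
\end{theorem}

This is a consequence of the next proposition, whose proof we postpone.

\begin{proposition}\label{regularity}
Let $1\le k\le n$. Let $y=0$, or $y=\Gamma(t_n)\cdots\Gamma(t_{k+1})$ with $t_l\in I_l$. Then
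$$
\big\|\big(\Id-\pi(\Gamma(s))\big)\pi(y)A_k\big\|\lesssim(2^k|s|)^\delta,\qquad|s|\le1.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{orthogonality}]
Let $1\le i,m\le n$, and let $B$ be $A_i$, $A_i^*$, or $S_i$. By (\ref{rota}), $S_i$ is an average of operators $\pi(\Gamma(t_n)\cdots\Gamma(t_{i+1}))P_i$, multiplied on the right by a contraction, and $P_i$ is $A_i$ with weight $1$. So in all three cases Proposition \ref{regularity} gives
\begin{equation}\label{one}
\big\|\big(\Id-\pi(\Gamma(s))\big)B\big\|\lesssim(2^i|s|)^\delta.
\end{equation}
Apply the identity $\Id-V_1\cdots V_r=\sum_lV_1\cdots V_{l-1}(\Id-V_l)$ to the product (\ref{rota}) for $S_m$. Averaging (\ref{one}) in $s$, we get
\begin{equation}\label{two}
\|(\Id-S_m)B\|\le2\sum_{l=m}^n\|(\Id-P_l)B\|\lesssim2^{-\delta(m-i)}.
\end{equation}
Since $T_j=c_j(\Id-S_j)-\int(\Id-\pi(\Gamma(s)))w_j(s)\,d\mu_j(s)$ and $T_j^*=A_j^*-c_jS_j$, the estimates (\ref{one}) and (\ref{two}) yield
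$$
\|T_jS_k\|\lesssim2^{-\delta(j-k)},\qquad\|(\Id-S_k)T_j^*\|\lesssim2^{-\delta(k-j)}
$$
for $1\le k\le n$. Both bounds are trivial for $k\le0$, where $S_k=0$, and for $k>n$, where $S_k=\Id$. Finally,
$$
\|T_jJ^*\Delta_k\|^2=\|T_j(S_{k+1}-S_k)T_j^*\|,\qquad\|T_j\|\le2.
$$
Use the first bound if $k<j$ and the second if $k\ge j$.
\end{proof}

\subsection{Regularity of the averages}\label{sec:reg}
The proof of Proposition \ref{regularity} has three ingredients. The first concerns $\Gamma$ as a curve in $\R^3$.

\begin{proposition}\label{multiplier}
For $\zeta\in\R^3\setminus\{0\}$, let $\phi(t)=\zeta_1t+\zeta_2\alpha(t)+\zeta_3\beta(t)$ and
$$
L=\max\big\{|\phi(1)|,\ 2|\phi'(1)-\phi(1)|,\ 4|\zeta_3|h_3(1)\big\}.
$$
\begin{enumerate}
\item[(a)] For $|s|\le1$, we have $|\phi(s)|\le L|s|^\epsilon$.
\item[(b)] If the hypotheses on $\Gamma$ hold up to $t=2$, then $\big|\int_Ie^{i\phi(t)}\,dt\big|\lesssim L^{-1/3}$ for every interval $I\subseteq\pm[1,2]$.
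\end{enumerate}
\end{proposition}

The other two concern operators on $L^2(\R)$. In both, $N\ge1$. Lemma \ref{high} is an elementary trilinear oscillatory estimate of the kind studied in \cite{CLTT}. Lemma \ref{low} is a quantitative variant of Cowling's comparison between twisted and ordinary convolution \cite{Cowling}.

\begin{lemma}\label{high}
Let $I$ be an interval of length at most $1$, let $\psi\in C^2(I)$ be real with $|\psi''|\gtrsim N$, and let $a$ be measurable with $|a|\le1$. Then
$$
Bf(u)=\int_Ie^{iu\psi(t)}a(t)f(u+t)\,dt\qquad\text{satisfies}\qquad\|B\|\lesssim N^{-1/6}.
$$
\end{lemma}

\begin{lemma}\label{low}
Let $\nu$ be a finite complex measure on $[-3,3]\times[-3N,3N]$. Then
$$
Bf(u)=\int e^{iu\tau}f(u+v)\,d\nu(v,\tau)\qquad\text{satisfies}\qquad\|B\|\lesssim N\|m\|_\infty,
$$
where $m(u,\xi)=e^{-i\xi u}B(e^{i\xi\,\cdot})(u)=\int e^{i(u\tau+\xi v)}\,d\nu(v,\tau)$ is the symbol of $B$.
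\end{lemma}

To pass from $\Hb$ to $\R$ we use the Schr\"odinger representations on $L^2(\R)$,
$$
\pi_\lambda(g)f(u)=e^{i\lambda(g_3+g_2u+g_1g_2/2)}f(u+g_1),\qquad\lambda\ne0.
$$
For every finite measure $\nu$ on $\Hb$,
\begin{equation}\label{plancherel}
\Big\|\int\pi(g)\,d\nu(g)\Big\|\le\sup_{\lambda\ne0}\Big\|\int\pi_\lambda(g)\,d\nu(g)\Big\|.
\end{equation}
To see this, replace the coordinate $x_3$ by $x_3+x_1x_2/2$, which right multiplication by $g$ increases by $g_3+g_2x_1+g_1g_2/2$. Take the Fourier transform in the last two coordinates, with dual variables $(\eta,\lambda)$. Then $\pi(g)$ acts as $\pi_\lambda(g)$ in the variable $u=x_1+\eta/\lambda$.

\begin{proof}[Proof of Proposition \ref{regularity}]
Let $r=2^{-k}$. We may assume $0<|s|\le r$, since otherwise the claim is trivial.

\textbf{Normalization.} The map $\Psi(x)=(x_1/r,\ x_2-x_1\alpha(r)/r,\ x_3/r)$ is an automorphism of $\Hb$. Composition with $\Psi$ is a multiple of a unitary operator, and $\pi(g)(f\circ\Psi)=(\pi(\Psi g)f)\circ\Psi$. We may therefore pass to the curve
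$$
\Psi(\Gamma(rt))=\big(t,\ \alpha(rt)-t\alpha(r),\ \beta(rt)/r\big),\qquad|t|\le2.
$$
Its functions (\ref{h}) are $t$, $h_2(rt)$, and $h_3(rt)/r$, so it satisfies (\ref{growth}) on $(0,2]$ with the same $\epsilon$. Call this curve $\Gamma$ again, write $s,t_l$ for $s/r,t_l/r$, and let $w(t)=w_k(rt)$. Now
$$
\alpha(1)=0,\qquad0<|s|\le1,\qquad|t_l|\le2^{k+1-l},
$$
and the bound to be proved is $|s|^\delta$.

The group law gives $\Gamma(s)\cdot y=y\cdot\Gamma(s)\cdot(0,0,\omega)$ with $\omega=sy_2-\alpha(s)y_1$. Use this to move the unitary operator $\pi(y)$ to the left, and then apply (\ref{plancherel}). It remains to prove $\|DB_I\|\lesssim|s|^\delta$ for $\lambda\ne0$ and $I=\pm[1,2]$, where
$$
D=\Id-e^{i\lambda\omega}\pi_\lambda(\Gamma(s)),\qquad B_I=\int_I\pi_\lambda(\Gamma(t))\,w(t)\,\frac{dt}{|t|}.
$$
Let $N\ge1$. As $h_2$ is increasing, $I$ is the union of the two intervals
$$
I'=\{t\in I:|\lambda|h_2(|t|)>N\},\qquad I''=\{t\in I:|\lambda|h_2(|t|)\le N\}.
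$$

\textbf{The part $I'$.} Here $|\lambda\alpha''(t)|=|\lambda|h_2'(|t|)/|t|\ge\epsilon N/2$. Lemma \ref{high} with $\psi=\lambda\alpha$ gives
\begin{equation}\label{highbound}
\|DB_{I'}\|\le2\|B_{I'}\|\lesssim N^{-1/6}.
\end{equation}

\textbf{The part $I''$.} We may assume $I''\ne\emptyset$, so that $|\lambda|h_2(1)\le N$. Proposition \ref{multiplier}(a), applied to $\lambda\alpha$, gives $|\lambda\alpha(t)|\le2N|t|^\epsilon$ for $|t|\le1$. Summing geometric series, $|y_1|\le\sum|t_l|\le2$ and $|\lambda y_2|\le\sum|\lambda\alpha(t_l)|\lesssim N$. Hence
\begin{equation}\label{small}
|\lambda\alpha(s)|\le2N|s|^\epsilon,\qquad|\lambda\omega|\lesssim N|s|^\epsilon.
\end{equation}
From $(\alpha/t)'=h_2/t^2$, $\alpha(1)=0$, $t\alpha'=h_2+\alpha$, and oddness, we also have
\begin{equation}\label{moderate}
|\lambda\alpha(t)|\le N,\qquad|\lambda\alpha'(t)|\le2N,\qquad t\in I''.
\end{equation}
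The operator $DB_{I''}$ is a superposition of the $\pi_\lambda(g)$ with $g=\Gamma(t)$ or $g=\Gamma(s)\cdot\Gamma(t)$, $t\in I''$. These points satisfy $|g_1|\le3$ and $|\lambda g_2|\le3N$, so Lemma \ref{low} applies. The symbol is
$$
m(u,\xi)=\int_{I''}\big(1-e^{i\phi(s)}e^{i\theta(t)}\big)e^{i\phi(t)}a(t)\,dt,
$$
where
$$
\phi(t)=\xi t+\lambda u\alpha(t)+\lambda\beta(t),\qquad
\theta(t)=\lambda\big(\omega+\tfrac12s\alpha(s)+s\alpha(t)\big),\qquad
a(t)=e^{i\lambda t\alpha(t)/2}\,\frac{w(t)}{|t|}.
$$
By (\ref{small}) and (\ref{moderate}), on $I''$ we have $|\theta|\lesssim N|s|^\epsilon$, $|a|\le1$, and $|a'|\lesssim N$. Apply Proposition \ref{multiplier} with $\zeta=(\xi,\lambda u,\lambda)$. Part (a) gives $|1-e^{i\phi(s)}|\le\min\{2,L|s|^\epsilon\}\le2(L|s|^\epsilon)^{1/3}$. Part (b) and an integration by parts give $|\int_{I''}e^{i\phi}a|\lesssim NL^{-1/3}$. Therefore, for all $u$ and $\xi$,
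$$
|m(u,\xi)|\le\sup_{I''}|\theta|+\big|1-e^{i\phi(s)}\big|\,\Big|\int_{I''}e^{i\phi}a\Big|\lesssim N|s|^{\epsilon/3}.
$$
By Lemma \ref{low} and (\ref{highbound}),
$$
\|DB_I\|\lesssim N^{-1/6}+N^2|s|^{\epsilon/3}.
$$
For $N=|s|^{-2\epsilon/13}$, both terms equal $|s|^{\epsilon/39}=|s|^\delta$.
\end{proof}

We close the subsection by proving the two lemmas. In both we may take $f\in C_c^\infty(\R)$.

\begin{proof}[Proof of Lemma \ref{high}]
Expanding the square and translating $u$, we find
$$
\|Bf\|_2^2=\int_{-1}^1\int G(u,v)f(u+v)\overline{f(u)}\,du\,dv,\qquad
G(u,v)=\int_{I\cap(I-v)}e^{i(u-t)(\psi(t+v)-\psi(t))}a(t+v)\overline{a(t)}\,dt.
$$
For fixed $v\ne0$, the function $\tau(t)=\psi(t+v)-\psi(t)$ is monotone with $|\tau'|\gtrsim N|v|$. Taking $\tau$ as the variable of integration, $G(\cdot,v)$ is the Fourier transform of a function bounded by $1/|\tau'|$. By Plancherel's theorem,
$$
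\int|G(u,v)|^2\,du\le2\pi\int_{I\cap(I-v)}\frac{dt}{|\tau'(t)|}\lesssim\frac1{N|v|}.
$$
Use $|G|\le1$ where $|v|\le\rho$, and the Cauchy-Schwarz inequality in $(u,v)$ where $\rho<|v|\le1$. This gives $\|B\|^2\lesssim\rho+(N\rho)^{-1/2}$. Take $\rho=N^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{low}]
Let $B_zf(u)=\int e^{iz\tau}f(u+v)\,d\nu(v,\tau)$ and $B_z'=\partial_zB_z$. These are convolution operators with multipliers $m(z,\cdot)$ and $\partial_zm(z,\cdot)$. As a function of $z$, $m$ has spectrum in $[-3N,3N]$, so Bernstein's inequality gives $\|\partial_zm\|_\infty\le3N\|m\|_\infty$. Hence $\|B_z\|+\|B_z'\|\le4N\|m\|_\infty$. Since $Bf(u)=B_uf(u)$, the fundamental theorem of calculus gives
$$
|Bf(u)|^2\le2\int_u^{u+1}\big(|B_zf(u)|^2+|B_z'f(u)|^2\big)\,dz.
$$
The integrand does not change if $f$ is replaced by $f_z=f1_{[z-4,z+4]}$. Integrating in $u$,
$$
\|Bf\|_2^2\le2\int\big(\|B_zf_z\|_2^2+\|B_z'f_z\|_2^2\big)\,dz\lesssim N^2\|m\|_\infty^2\int\|f_z\|_2^2\,dz,
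$$
and the last integral equals $8\|f\|_2^2$.
\end{proof}

\subsection{An estimate for the Euclidean multiplier}\label{sec:euc}
Proposition \ref{multiplier} is in substance due to Carbery, Vance, Wainger, and Watson \cite{CVWW}, as is the idea of reading it off from differential equations. We include a direct proof.

\begin{proof}[Proof of Proposition \ref{multiplier}]
By oddness we need only consider $t>0$. Put
$$
\phi_1=\phi,\qquad\phi_2=t\phi'-\phi,\qquad\phi_3=\zeta_3h_3,\qquad\phi_4=0.
$$
Then
\begin{equation}\label{ode}
\phi_k'=\frac{h_k'}{h_k}(\phi_k+\phi_{k+1}),\qquad\frac{h_k'}{h_k}\ge\frac{2\epsilon}t,\qquad k=1,2,3.
\end{equation}
The identity is immediate for $k=1,3$. For $k=2$ it follows from $\phi_2'=t\phi''$, $h_2'=t\alpha''$, and $\phi_2+\phi_3=h_2\phi''/\alpha''$, the last by (\ref{h}).

(a) The function $L(t)=\max_k2^{k-1}|\phi_k(t)|$ is positive and locally Lipschitz, and $L(1)=L$. At a point where it is differentiable, choose $k$ attaining the maximum. There $L'=2^{k-1}|\phi_k|'$ and $|\phi_{k+1}|\le|\phi_k|/2$, so (\ref{ode}) gives $L'(t)\ge\epsilon L(t)/t$. Thus $t^{-\epsilon}L(t)$ is nondecreasing, which proves (a).

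(b) Differentiating (\ref{h}) gives $h_3'=h_2(\beta''/\alpha'')'$. So $\phi''/\alpha''=\zeta_2+\zeta_3\beta''/\alpha''$ is monotone, and $\phi''$ changes sign at most once. After splitting $I$, we may assume that $\phi'$ is monotone on $I$. For $\eta>0$, the set $Z=\{t\in I:|\phi'(t)|\le\eta\}$ is then an interval, of length $\ell\le1$. We claim that $\ell\lesssim(\eta/L)^{1/2}$.

Suppose $\ell>0$. On $Z$ we have $|\phi_1+\phi_2|=|t\phi'|\le2\eta$, and $\phi_1$ oscillates by at most $\eta$. So $\phi_2$ oscillates by at most $5\eta$. By the mean value theorem, $|\phi_2'|\le15\eta/\ell$ at some point $b$ in the first third of $Z$ and at some point $b'$ in the last third. By (\ref{ode}), $|\phi_2+\phi_3|\lesssim\eta/\ell$ at both points. Since $h_3'\ge\epsilon h_3(b)$ on $[b,b']$, it follows that
$$
\frac{\epsilon\ell}3|\phi_3(b)|\le|\phi_3(b')-\phi_3(b)|\lesssim\frac\eta\ell.
$$
Hence $\phi_3(b)$, then $\phi_2(b)$, and then $\phi_1(b)$ are all $O(\eta/\ell^2)$. So $L\le L(b)\lesssim\eta/\ell^2$, as claimed.

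The set $I\setminus Z$ consists of at most two intervals, on which $\phi'$ is monotone and $|\phi'|\ge\eta$. By van der Corput's lemma, each contributes $O(1/\eta)$ to the integral. Thus $|\int_Ie^{i\phi}|\lesssim(\eta/L)^{1/2}+1/\eta$. Take $\eta=L^{1/3}$.
\end{proof}

\section{Boundedness of \texorpdfstring{$\mathcal{M}_\Gamma$}{M} and \texorpdfstring{$\mathcal{H}_\Gamma$}{H}}\label{sec:final}
It remains to combine Proposition \ref{LP} with Theorem \ref{orthogonality}. We use the bootstrap of Nagel, Stein, and Wainger \cite{NSW} and Duoandikoetxea and Rubio de Francia \cite{DR}, in the one-step form due to Christ (see \cite{Carbery}).

\begin{proof}[Proof of Theorem \ref{main}]
Fix $1<p\le2$. Let $Mf=\max_{1\le j\le n}(P_j+S_j)|f|$ and $\Lambda=1+\|M\|_{p\to p}$. Note that $\Lambda\le1+2n$ is finite. We first show that for all weights as in Definition \ref{weights},
\begin{equation}\label{sum}
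\Big\|\sum_{j=1}^nT_j\Big\|_{p\to p}\lesssim\Lambda^{1/2}.
\end{equation}
Since $J^*J=\Id$ and $\sum_k\Delta_k=\Id$,
$$
\sum_{j=1}^nT_j=\sum_{a,b\in\mathbb{Z}}J^*U_{a,b}J,\qquad U_{a,b}=\sum_{j=1}^n\Delta_{j+a}JT_jJ^*\Delta_{j+b}.
$$
By the orthogonality of the $\Delta_k$, and Theorem \ref{orthogonality} for $T_j$ and $T_j^*$,
\begin{equation}\label{L2}
\|U_{a,b}\|\le\max_j\|\Delta_{j+a}JT_jJ^*\Delta_{j+b}\|\lesssim2^{-\delta\max(|a|,|b|)/2}.
\end{equation}
Next, $|T_jf|\le(P_j+S_j)|f|$, and so $|JT_jJ^*F_j|\le JMJ^*(\max_i|F_i|)$. Hence the map $(F_j)\mapsto(JT_jJ^*F_j)$ has norm at most $2$ on $L^1(X,\ell^1)$ and at most $\Lambda$ on $L^p(X,\ell^\infty)$. By the Riesz-Thorin theorem for mixed norms \cite{BP}, it has norm at most $(2\Lambda)^{1/2}$ on $L^q(X,\ell^2)$, where $\frac1q=\frac12+\frac1{2p}$. The Cauchy-Schwarz and H\"older inequalities and Proposition \ref{LP} now give
\begin{equation}\label{Lq}
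|\langle U_{a,b}F,G\rangle|\le(2\Lambda)^{1/2}\Big\|\Big(\sum_k|\Delta_kF|^2\Big)^{1/2}\Big\|_q\Big\|\Big(\sum_k|\Delta_kG|^2\Big)^{1/2}\Big\|_{q'}\lesssim\Lambda^{1/2}\|F\|_q\|G\|_{q'}.
\end{equation}
As $1<q<p\le2$, interpolation between (\ref{L2}) and (\ref{Lq}) gives $\|U_{a,b}\|_{p\to p}\lesssim\Lambda^{1/2}2^{-\delta'\max(|a|,|b|)}$ with $\delta'=\delta'(p,\epsilon)>0$. Summing over $a$ and $b$ proves (\ref{sum}).

\textbf{The maximal function.} Take constant weights $w_j=\pm1$, so that $T_j=\pm(P_j-S_j)$. Averaging (\ref{sum}) over the signs, Khintchine's inequality gives
$$
\Big\|\Big(\sum_{j=1}^n|(P_j-S_j)f|^2\Big)^{1/2}\Big\|_p\lesssim\Lambda^{1/2}\|f\|_p.
$$
For $f\ge0$, $Mf$ is at most this square function plus $2\max_jS_jf$. By Proposition \ref{LP}, $\Lambda\lesssim\Lambda^{1/2}$. Hence $\Lambda\lesssim1$, uniformly in $n$. Splitting $(0,\sigma)$ dyadically shows that $\mathcal{M}_\Gamma f\lesssim\sup_{j\ge1}P_j|f|$. Letting $n\to\infty$, we obtain the bound for $\mathcal{M}_\Gamma$ when $1<p\le2$. Interpolation with the trivial $L^\infty$ bound gives the other exponents.

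\textbf{The Hilbert transform.} We now know that $\|\sum_jT_j\|_{p\to p}\lesssim1$ for $1<p\le2$. Since $T_j^*$ has the same form as $T_j$, this holds for $1<p<\infty$. Take $w_j(t)=-\operatorname{sgn}t$. Then $c_j=0$ and
$$
(\log4)\sum_{j=1}^nT_jf(x)=\int_{2^{-n}\le|t|\le1}f\big(x\cdot\Gamma(t)^{-1}\big)\,\frac{dt}t.
$$
Proposition \ref{multiplier}(a) shows that $|\Gamma(t)|\le C_\Gamma|t|^\epsilon$. So for $f\in C_c^\infty(\Hb)$ the principal value exists at every point, and Fatou's lemma gives $\|\mathcal{H}_\Gamma f\|_p\lesssim\|f\|_p$.
\end{proof}

\begin{remark}\label{kernels}
Let $K\in C^1(\R\setminus\{0\})$ be such that $|tK(t)|$, $|t^2K'(t)|$, and the integrals $\int_{a<|t|<b}K$ are bounded. We may take $K$ real. For a small $c>0$, the weights $w_j(t)=c|t|K(-t)$ are allowed, and the sums $\sum_{j>k}c_j$ are bounded. The operator $f\mapsto\int_{2^{-n}\le|t|\le1}f(x\cdot\Gamma(t)^{-1})K(t)\,dt$ is a fixed multiple of
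$$
\sum_jA_j=\sum_jT_j+J^*\Big(\sum_k\Big(\sum_{j>k}c_j\Big)\Delta_k\Big)J.
$$
The last term is bounded on $L^p$ by Proposition \ref{LP}. So these truncations are also bounded on $L^p(\Hb)$, $1<p<\infty$, uniformly in $n$.
\end{remark}

\vspace{1em}\noindent MSC: primary 42B20, 42B25; secondary 43A80, 60G46

\end{document}
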